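\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sfd}{\mathsf{d}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\tO}{\tilde{O}}

\title{A Short Deterministic Reduction from Geometric Spanners\\
to Approximate Nearest Neighbor Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the construction of spanners in an arbitrary metric from black-box calls to
$c$-approximate batch nearest neighbor search. Andoni, Paez, Singal and Zhang proved that if
one call takes time $\tau_{\calM}(n)$, then an $O(k)$-hop spanner with distortion $O(ck)$ and
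$\tO(kn^{1+1/2k}\log\Delta)$ edges can be built in time
$\tO(\tau_{\calM}(n)\cdot kn^{1/k}\log\Delta)$, where $\Delta$ is the aspect ratio.

We give a short, self-contained proof of their theorem, by a reduction that is deterministic.
Points carry integer labels. In each of $O(k)$ rounds per distance scale, we query every residue
class of labels modulo every small integer and keep all the short answers. A single argument by
contradiction takes the place of the analysis of an adaptive hashing process.
\end{abstract}

\section{Introduction}

A $D$-spanner of a metric space $\calM=([n],\sfd)$ is a graph $H$ on $[n]$, with edges weighted
by $\sfd$, whose shortest path metric satisfies
\[
  \sfd(x,y)\le \sfd_H(x,y)\le D\cdot \sfd(x,y)\qquad\text{for all }x,y\in[n].
\]
Every metric has a $(2k-1)$-spanner with $O(n^{1+1/k})$ edges \cite{PS89,ADD93}, but the standard
constructions inspect all pairs of points. Andoni, Paez, Singal and Zhang \cite{APSZ26} showed that
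this quadratic cost can be avoided in any metric with a fast algorithm for Batch Approximate Nearest
Neighbor Search (BANN).

Their reduction grows random clusters. Each point learns about the clusters around it through a
long sequence of random hashing steps, and its participation in each step depends on what it has
learned so far. The proof has to track this process, the sampling of clusters, and the number of
clusters left at the end. One may ask how much of this is needed.

\begin{question}\label{q:main}
Can a fixed, explicit family of BANN calls replace the adaptive search for nearby clusters?
\end{question}

We show that it can, and that the resulting proof needs no probabilistic analysis beyond a union
bound over the errors of the oracle.

\subsection{Our Results}

We work in the oracle model of \cite{APSZ26}.

\begin{definition}[BANN Oracle]\label{def:bann}
Let $c\ge1$. A $c$-BANN oracle $\calO$ for $\calM$ receives a query set $Q\subseteq[n]$ and a
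nonempty target set $X\subseteq[n]$. With probability at least $1-1/n$, it returns for every
$x\in Q$ an \emph{answer} $z\in X$, together with $\sfd(x,z)$, such that
$\sfd(x,z)\le c\cdot\min_{y\in X}\sfd(x,y)$. A call takes time at most $\tau_{\calM}(n)$.
\end{definition}

\begin{theorem}\label{thm:main}
Suppose that $\calM=([n],\sfd)$ has aspect ratio $\Delta$ and a $c$-BANN oracle. For every
$k\in\mathbb{N}$, one can construct, with high probability, an $O(k)$-hop $O(ck)$-spanner of
$\calM$ with $\tO(kn^{1+1/2k}\log\Delta)$ edges in time
$\tO(\tau_{\calM}(n)\cdot kn^{1/2k}\log\Delta)$. Apart from the oracle, the algorithm is
deterministic.
\end{theorem}

This contains the main theorem of \cite{APSZ26}, whose time bound has $n^{1/k}$ in place of
$n^{1/2k}$. That difference is only a rescaling of $k$, and Remark~\ref{rem:constants} recovers the
exact hop and distortion constants of their proof. What is new is the simpler argument and the
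absence of randomness. We do not revisit their lower bound.

\subsection{Related Work}

\paragraph{Geometric spanners.}
Fast constructions for particular high-dimensional spaces appear in \cite{HIS13,KPP26}, among
others. The closest work is \cite{APSZ26}, and we keep its outline: treat each distance scale
separately, cluster in the manner of Baswana and Sen \cite{BS07}, find neighboring clusters by
querying groups of clusters, and only afterwards decide which clusters survive. We use none of its
lemmas.

\paragraph{Deterministic clustering.}
Replacing sampling by a hitting set is a standard way to derandomize spanner constructions
\cite{RTZ05}. Our rule of retiring the points that see few clusters and hitting the rest appears,
for explicitly given graphs, in \cite{PY18}. We find the hitting set by the classical greedy
method \cite{Lov75}.

\paragraph{Group testing.}
Families of sets that separate any one element from any few others are the superimposed codes of
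Kautz and Singleton \cite{KS64}. The construction from residue classes is essentially the Chinese
remainder sieve of Eppstein, Goodrich and Hirschberg \cite{EGH07}. Related recovery techniques
underlie graph algorithms based on sketches \cite{AGM12} and on OR queries \cite{ACK21}. Recently,
\cite{CNX26} connected non-adaptive group testing to the search for diverse nearest neighbors.

\subsection{Technical Overview}

Fix a scale $r$ and name each cluster by an integer \emph{label}. Baswana--Sen clustering needs
every point $x$ to find short edges either to many clusters, or to all clusters within distance
$r$. In the first case a small set of surviving clusters can absorb $x$. In the second case $x$ can
retire.

\paragraph{The obstacle.}
The oracle may hide a point $y$ at distance $r$ from $x$ behind any other point within distance
$cr$. There can be very many such points, so we cannot expect a target set to separate $y$ from all
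of them. In \cite{APSZ26}, each point therefore keeps a list of known clusters and queries only the
hash buckets that avoid its list. One then shows that the lists grow quickly enough.

\paragraph{Separating from the answers.}
We make all the calls of a round first, and then consider the set $F$ of labels that the oracle
actually showed to $x$. If $F$ is large, we are in the first case. If $F$ is small and misses the
label of $y$, then one of our target sets contained $y$ and no point with a label in $F$. On that
call the oracle had to show $x$ a label outside $F$, which is absurd. Our target sets have this
separation property for \emph{every} small $F$, so it does not matter how the oracle chose its
answers.

\paragraph{What remains.}
The calls are so few that we can keep every short answer as an edge. A greedy choice of survivors
divides the number of labels by a fixed power of $n$ in each round, until all points retire by the
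same rule. Thus no final phase is needed, and the distortion argument has a single case.

\subsection{Organization of the Paper}

Section~\ref{sec:prelim} fixes conventions and proves the separation property.
Section~\ref{sec:proof} gives the algorithm and proves Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Spanners}

An \emph{$h$-hop $D$-spanner} joins every pair $x,y$ by a path with at most $h$ edges and total
length at most $D\cdot\sfd(x,y)$. We assume $n\ge3$. As in \cite{APSZ26}, distances are scaled to
lie in $[1,\Delta]$, the value $\Delta$ is given, and $\tO$ hides factors polylogarithmic in $n$,
$k$ and $\log\Delta$. Inside asymptotic bounds, $\log\Delta$ stands for
$1+\lceil\log_2\Delta\rceil$. We have $\tau_{\calM}(n)=\Omega(n)$, since a call may return $n$
answers.

\subsection{Residue Classes}

\begin{lemma}\label{lem:residue}
Let $t\in\mathbb{N}$ and $M=2\lceil t\ln n\rceil+1$. If $F\subseteq[n]$ has fewer than $t$ elements
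and $a\in[n]\setminus F$, then there is a modulus $q\in[M]$ such that $a\not\equiv f\pmod q$ for
all $f\in F$.
\end{lemma}

\begin{proof}
Write $M=2m+1$ and $L=\operatorname{lcm}(1,\dots,M)$. If the claim fails, then $L$ divides the
positive integer $\prod_{f\in F}|a-f|$, so $L<n^t\le4^m$. This contradicts the classical bound
$L\ge4^m$ (see \cite{Nai82}), whose proof we recall. The integral $I=\int_0^1u^m(1-u)^m\,du$ lies in
$(0,4^{-m}]$. Its integrand has integer coefficients and degree $2m$, so $LI$ is a positive integer.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Set
\[
  K=4k,\qquad b=n^{1/K},\qquad t=\lceil b\,(1+\ln n)\rceil,\qquad M=2\lceil t\ln n\rceil+1 .
\]
Algorithm~1 handles one length threshold $R$. It maintains a set $V$ of active points and a label
$\ell(x)\in[n]$ for each $x\in V$. A label serves both as an integer and as a point of $\calM$. Until
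the last step of the proof, we assume that the oracle makes no errors.

\begin{center}
\fbox{\begin{minipage}{0.94\textwidth}
\textbf{Algorithm 1} (threshold $R$).
Start with $V=[n]$, $E=\emptyset$, and $\ell(x)=x$ for all $x$. Perform $K$ rounds of the following
steps, and return $E$.
\begin{enumerate}[leftmargin=*,itemsep=2pt]
\item \textbf{Query.} For all integers $0\le a<q\le M$, call $\calO(V,X)$ on
\[
  X=\{z\in V:\ \ell(z)\equiv a\pmod q\},
\]
if $X$ is nonempty. Whenever a point $x$ gets an answer $z$ with $\sfd(x,z)\le R$, say that $x$
\emph{sees} the label $\ell(z)$ in this round, and add the edge $xz$ to $E$ unless $z=x$.
\item \textbf{Retire.} Remove from $V$ every point that saw fewer than $t$ distinct labels.
\item \textbf{Relabel.} All remaining points wait for a new label. While some are waiting, pick a
label seen by the most waiting points, and give it to the waiting points that saw it.
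\end{enumerate}
\end{minipage}}
\end{center}

We first show that a retiring point has missed nothing nearby.

\begin{lemma}\label{lem:sees}
Let $x,y\in V$ at the start of a round, with $c\cdot\sfd(x,y)\le R$. If $x$ retires in this round,
then it sees $\ell(y)$.
\end{lemma}

\begin{proof}
Let $F$ be the set of labels that $x$ sees, so $|F|<t$. Suppose that $\ell(y)\notin F$. By
Lemma~\ref{lem:residue}, for some $q\le M$ the residue class of $\ell(y)$ modulo $q$ is disjoint
from $F$. The target set for this class contains $y$, so $x$ gets an answer $z$ from it with
$\sfd(x,z)\le c\cdot\sfd(x,y)\le R$. Then $\ell(z)$ lies both in $F$ and in the class, a
contradiction.
\end{proof}

Next, labels become scarce while staying close to the points that carry them.

\begin{lemma}\label{lem:labels}
After $i$ rounds, the points of $V$ carry at most $n/b^i$ distinct labels, and every $x\in V$ is
joined to $\ell(x)$ by a path of at most $i$ edges of $E$. Every point retires within $K$ rounds.
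\end{lemma}

\begin{proof}
We use induction on $i$; the case $i=0$ is clear. The new label of $x$ is the old label of $x$ or of
a neighbor of $x$ in $E$, which gives the claim about paths.

Suppose that a round starts with $s$ labels. If $s<t$, then every point retires. Otherwise, each
waiting point has seen at least $t$ of the $s$ labels, so by averaging each pick serves at least a
$t/s$ fraction of the waiting points. After $j=\lceil(s/t)\ln n\rceil$ picks, at most
$n(1-t/s)^j<1$ points are still waiting. Hence the round ends with at most
$j\le(s/t)(1+\ln n)\le s/b$ labels.

Finally, round $K$ starts with at most $n/b^{K-1}=b<t$ labels, so it retires all remaining points.
\end{proof}

\begin{lemma}\label{lem:path}
If $c\cdot\sfd(x,y)\le R$, then $E$ contains a path from $x$ to $y$ with at most $2K-1$ edges, each
of length at most $R$.
\end{lemma}

\begin{proof}
Let $i\le K$ be the first round in which one of the two points, say $x$, retires, and consider the
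labels at the start of that round. By Lemma~\ref{lem:sees}, $x$ equals or is adjacent to a point $z$
with $\ell(z)=\ell(y)$. By Lemma~\ref{lem:labels}, both $z$ and $y$ are within $i-1$ edges of the
point $\ell(y)$. The walk $x\to z\leadsto\ell(y)\leadsto y$ has at most $2i-1$ edges, and no edge of
$E$ is longer than $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Run Algorithm~1 with $R=c\,2^j$ for $j=0,\dots,\lceil\log_2\Delta\rceil$. Let $H$ be the union of
the outputs, with each edge weighted by its reported distance.

\medskip\noindent\textbf{Hops and Distortion.}
Given $x\ne y$, choose $j$ with $\sfd(x,y)\le2^j<2\,\sfd(x,y)$. Lemma~\ref{lem:path} gives a path
with at most $8k-1$ edges, each shorter than $2c\cdot\sfd(x,y)$. Thus $H$ is an $(8k-1)$-hop
$16ck$-spanner.

\medskip\noindent\textbf{Size.}
Since $M=O(n^{1/4k}\log^2n)$, the number of calls is at most
\[
  N:=KM^2\,(1+\lceil\log_2\Delta\rceil)=O(kn^{1/2k}\log^4n\,\log\Delta).
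\]
Each call adds at most $n$ edges, so $H$ has $\tO(kn^{1+1/2k}\log\Delta)$ edges.

\medskip\noindent\textbf{Runtime.}
Preparing a call and recording its answers takes $\tO(n)$ time. For Step~3, store with each label the
points that saw it, and keep the labels in a heap keyed by how many of those points are waiting. A
round has at most $nM^2$ pairs (point, label seen), and each causes at most one key update. The total
time is therefore $\tO(N\cdot\tau_{\calM}(n))=\tO(\tau_{\calM}(n)\cdot kn^{1/2k}\log\Delta)$.

\medskip\noindent\textbf{Success Probability.}
Only the oracle can fail. Repeat each call $\lceil\log_2N\rceil+10$ times and give each query point
its closest answer. A repeated call errs with probability at most $n^{-10}/N$, so all calls are
correct with probability at least $1-n^{-10}$. The extra time is absorbed by $\tO$.\footnote{Like the
amplification by repetition invoked in \cite{APSZ26}, this presumes that reported distances can be
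trusted or checked. If a failing call may return anything at all, we still obtain the success
probability $0.99$ stated in their proof. For $N\le n/100$, a union bound suffices without
repetition. For larger $N$, we can afford to tabulate the metric first, by taking the majority of
$O(\log n)$ calls $\calO([n],\{z\})$ for each $z$, and then discard invalid answers.}
\end{proof}

\begin{remark}\label{rem:constants}
The three lemmas hold for any integer $K\ge1$. They also hold, with the same proofs, if in each round
a point records only the first $t$ distinct labels it sees and keeps one edge for each, because a
retiring point then loses no label. This variant has $\tO(Kn^{1+1/K}\log\Delta)$ edges and makes
$\tO(Kn^{2/K}\log\Delta)$ calls. Taking $K=2k$ gives the size and time bounds of \cite{APSZ26}
together with the constants from their proof, namely $4k-1$ hops and distortion $2c(4k-1)$.
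\end{remark}

\paragraph{AI Disclosure.} The proof and the text of this paper were produced by an AI model, Claude.

\end{document}
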